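\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}

\title[Divisors on $\Bl_{n+4}\pr^n$ beyond the positive cone]
{Divisors on the blow-up of $\pr^n$ at $n+4$ points beyond the positive cone,
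via the Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 14E30, 14J60, 13D40}

\begin{document}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
\noindent Fix $n\geq 2$ and put $s:=n+4$. Association, also called Gale duality,
attaches to $s$ points of $\pr^n$ in general linear position a configuration of
$s$ points of $\pr^2$. We write $X$ and $S$ for the blow-ups of $\pr^n$ and
$\pr^2$ at these two configurations. Mukai discovered, for $n=4$, that $X$
parametrizes rank two bundles on $S$, so that polarizations on $S$ give rise to
birational models of $X$. Polarizations are turned into divisors by a linear
isomorphism
$$\rho\colon H^2(S,\R)\longrightarrow H^2(X,\R),$$
the determinant map (see \S\ref{secrho}). The following is known in arbitrary
dimension.

\begin{thm}[\cite{Mukai,CCF} for $n=4$; \cite{ACKM}]\label{known}
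Assume that the points are very general. Then $X$ is isomorphic to a Gieseker
moduli space of rank two sheaves on $S$. The map $\rho$ takes the stability
chambers in the part $K\leq 0$ of the ample cone of $S$ to a Mori chamber
decomposition of the part $K\leq 0$ of the pseudoeffective cone $\Eff(X)$,
the latter being defined by the Coble pairing. If $n\leq 4$, this describes all
of $\Eff(X)$.
\end{thm}

Th.~\ref{known} leaves open what happens where $K>0$. Here we consider the
basic question about this region: \emph{do the polarizations on $S$ account for
all divisors on $X$?} That is, is $\Eff(X)$, or at least the movable cone
$\Mov(X)$, contained in $\rho(\Nef(S))$?

A nef class on $S$ has non-negative square. Hence a positive answer for
$\Eff(X)$ would imply that every hypersurface of degree $d$ in $\pr^n$, with
multiplicities $m_1,\dotsc,m_s$ at $s$ very general points, satisfies
\begin{equation}\label{nagata}
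\sum_{i=1}^s(d-m_i)-2d\ \geq\ \Bigl(\sum_{i=1}^s(d-m_i)^2\Bigr)^{1/2}.
\end{equation}
This is the Gale dual form of the inequality in Nagata's conjecture on plane
curves \cite{Nagata}, and by Th.~\ref{known} it holds for $n\leq 4$.

We show that the answer is negative in all large dimensions, for both cones.
Our results hold for \emph{every} set of $n+4$ points in general linear
position, and no conjecture on plane curves is assumed.

\subsection*{A. The effective cone}
Let $h,e_1,\dotsc,e_s$ be the usual basis of $H^2(S,\R)$, and for $k\in\R^s$
let $\|k\|$ be the euclidean norm. The main result says that, as soon as no
single point has a large share of $\|k\|$, the big cone of $X$ extends across
the quadric $L^2=0$.

\begin{thm}[see \S\ref{seceff}]\label{main}
Let $L=\ell h-\sum_ik_ie_i\in H^2(S,\R)$, with $k_i>0$ for every $i$. If
$$\|k\|\geq 100\max_ik_i\qquad\text{and}\qquad
0.9999\,\|k\|\leq \ell<\sum_ik_i,$$
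then $\rho(L)$ is big.
\end{thm}

\begin{corollary}[see \S\ref{seceff}]\label{prime}
If $n\geq 10^4$, there is an irreducible hypersurface in $\pr^n$ which violates
\eqref{nagata}. In particular $\Eff(X)\not\subset\rho(\Nef(S))$.
\end{corollary}

\subsection*{B. The Waldschmidt constant}
The Waldschmidt constant $\widehat{\alpha}$ of a finite subset of $\pr^n$ is the
infimum of the ratios $d/m$ such that some hypersurface of degree $d$ has
multiplicity at least $m$ at each point of the set. It has been computed for up
to $n+3$ general points, see \cite{NT} and references therein. For $s=n+4$
points, \eqref{nagata} would give
$\widehat{\alpha}\geq(s-\sqrt{s})/(s-\sqrt{s}-2)$. We obtain the opposite
inequality.

\begin{corollary}[see \S\ref{secwald}]\label{wald}
If $n\geq 10^4$, any $s=n+4$ points of $\pr^n$ in general linear position have
$$\widehat{\alpha}\ <\ \frac{s-0.9999\sqrt{s}}{s-0.9999\sqrt{s}-2}\ <\
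\frac{s-\sqrt{s}}{s-\sqrt{s}-2}.$$
\end{corollary}

\subsection*{C. The movable cone}
On a surface, effective classes of negative square are always due to fixed
curves. The classes found above cannot be explained by fixed divisors in the
same way.

\begin{thm}[see \S\ref{secmov}]\label{movable}
If $n\geq 10^6$, there is a big divisor $M$ on $X$ such that $|M|$ is non-empty
and has no fixed component, and $(\rho^{-1}(M))^2<0$. In particular
$\Mov(X)\not\subset\rho(\Nef(S))$.
\end{thm}

Let us outline the proof. Projecting the associated points from $\pr^2$ to a
line, we present the dual of $H^0(X,D)$ as the cokernel of a map between two
spaces of $\mathfrak{sl}_2$ conformal blocks. This bounds the volume of $D$ from
below by the derivative of an explicit series (Prop.~\ref{volume}). We then
determine the sign of this derivative at a point just outside the positive cone
(Prop.~\ref{sign}).

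The link between $n+3$ points and parabolic bundles on $\pr^1$ is due to Bauer
and Mukai, see \cite{Mukai}, and the resulting dimension formula to Sturmfels
and Xu \cite{SX}. The closest work to ours is that of Boij and Lundqvist
\cite{BL}. They compute the Hilbert series for powers of $r+2$ general linear
forms in $r$ variables, and use it to study larger numbers of forms and to
disprove the Fr\"oberg--Iarrobino conjecture in all large dimensions. Our
contribution is the asymptotic analysis, and the comparison with the
intersection form of $S$.

We do not determine $\Eff(X)$ or $\widehat{\alpha}$, and the numerical constants
above are not optimal; see \S\ref{open}. The ground field is $\C$ throughout.

\section{Preliminaries on association and linear systems}\label{prel}
\noindent This section sets up coordinates on $H^2(X,\R)$ adapted to $\rho$, and
translates linear systems on $X$ into the language of $\mathfrak{sl}_2$-modules.

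\subsection{Association}\label{secass}
A general reference is \cite[Ch.~III]{DO}. Let $\pr^n$ be the space of lines in
a vector space $W$, and let $p_i=[w_i]$, $i=1,\dotsc,s$, be points in general
linear position. The linear relations among the $w_i$ form a $3$-dimensional
space $A$:
$$0\longrightarrow A\longrightarrow\C^s\longrightarrow W\longrightarrow 0.$$
Any $n+1$ of the $w_i$ are independent, so a non-zero element of $A$ has at most
two zero coordinates. Thus the coordinate functions, restricted to $A$, define
$s$ points of $\pr(A^{\vee})=\pr^2$ in general linear position. These are the
associated points.

In particular the associated points are distinct. So, for general $a,b\in A$, the
coordinates $a_i$ are non-zero and the ratios $z_i:=b_i/a_i$ are distinct. After
rescaling the $w_i$, we can and will assume that
\begin{equation}\label{pencil}
(1,\dotsc,1)\in A,\qquad (z_1,\dotsc,z_s)\in A,\qquad
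z_i\neq z_j\ \text{ for }i\neq j.
\end{equation}

\subsection{The map $\rho$}\label{secrho}
Let $H$ and $h$ be the pull-backs of the hyperplane classes to $X$ and $S$, and
let $E_i\subset X$ and $e_i\subset S$ be the exceptional divisors. For $\ell\in\R$
and $k\in\R^s$ we set
\begin{equation}\label{D}
D(\ell;k):=dH-\sum_i(d-k_i)E_i,\qquad\text{where }\
d:=\frac12\Bigl(\sum_ik_i-\ell\Bigr).
\end{equation}
Each class in $H^2(X,\R)$ has a unique expression of this form, and $D(\ell;k)$
is linear in $(\ell,k)$. It is integral exactly when $\ell$ and the $k_i$ are
integers with $\ell\equiv\sum_ik_i \bmod 2$. In these coordinates the
determinant map reads
\begin{equation}\label{rho}
\rho\Bigl(\ell h-\sum_ik_ie_i\Bigr)=2D(\ell;k);
\end{equation}
equivalently, $\rho(h-e_i)=2E_i$ and $\rho(K_S)=K_X$. We follow the
normalization of \cite[\S5]{CCF}; see \cite{ACKM} for arbitrary $n$. The modular
meaning of $\rho$ plays no role in our proofs, and \eqref{rho} can be taken as
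its definition.

\subsection{Sections and $\mathfrak{sl}_2$-modules}\label{secR}
Given integers $k_i\geq 0$, consider the graded algebra
$$R:=\C[x_1,\dotsc,x_s]/(x_1^{k_1+1},\dotsc,x_s^{k_s+1}).$$
We view $a\in A$ as the linear form $\sum_ia_ix_i$. The next lemma is the
standard apolarity description of fat points \cite{EI}.

\begin{lemma}\label{sections}
Let $D=D(\ell;k)$ be integral, with $d$ as in \eqref{D}. If $h^0(X,D)>0$, then
$d\geq 0$ and $k_i\geq0$ for all $i$. Whenever these inequalities hold,
$H^0(X,D)^{\vee}\cong(R/(A))_d$.
\end{lemma}
\begin{proof}
The sections of $D$ are the forms $F\in(\Sym^dW)^{\vee}$ with multiplicity at
least $d-k_i$ at $p_i$. A non-zero form has multiplicity at most $d$, whence the
first assertion. Complete $w_i$ to a basis of $W$. The condition at $p_i$ says
that $F$ has degree at most $k_i$ in the coordinate dual to $w_i$, that is, $F$
kills the multiples of $w_i^{k_i+1}$ in $\Sym^dW$. Since
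$\Sym W=\C[x_1,\dotsc,x_s]/(A)$, the second assertion follows.
\end{proof}

Let $\xi_+,\xi_0,\xi_-$ be the standard basis of $\g:=\mathfrak{sl}_2$. We
identify $\C[x_i]/(x_i^{k_i+1})$ with the irreducible $\g$-module $V_{k_i}$ of
highest weight $k_i$, in such a way that $x_i^j$ has weight $2j-k_i$ and $\xi_+$
acts as multiplication by $x_i$. Then $R=V_{k_1}\otimes\cdots\otimes V_{k_s}$,
the element $\xi_+$ acts on $R$ as $\sum_ix_i$, and $R_d$ is the weight space of
weight $-\ell$.

\begin{lemma}\label{bounds}
Let $D=D(\ell;k)$ be integral, with $h^0(X,D)>0$. Then:
\begin{enumerate}[$(a)$]
\item $\ell\geq 0$;
\item $h^0(X,D)^{1/n}\leq 1+\frac1s\sum_ik_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a finite-dimensional $\g$-module, the weight spaces of positive weight lie in
the image of $\xi_+$. If $\ell<0$, this gives $(R/(A))_d=0$ by \eqref{pencil},
against Lemma \ref{sections}. So $(a)$ holds.

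Let $I\subset\{1,\dotsc,s\}$ have $n$ elements, and choose coordinates in which
the $p_i$, $i\in I$, are coordinate points. A monomial of degree $d$ is
determined by its exponents in the $n$ corresponding variables, hence
$h^0(X,D)\leq\prod_{i\in I}(k_i+1)$. Taking the product over all $I$ gives
$h^0(X,D)^{1/n}\leq\prod_{i=1}^s(k_i+1)^{1/s}$, and $(b)$ follows from the
inequality of arithmetic and geometric means.
\end{proof}

\subsection{Volumes}
The volume $\vol(D)=\limsup_m n!\,h^0(X,mD)/m^n$ extends to a continuous
function on $H^2(X,\R)$, homogeneous of degree $n$, which is positive exactly on
the big cone \cite[\S2.2.C]{Laz}.

\begin{lemma}\label{usc}
Let $D_m$ be integral divisors on $X$, indexed by an infinite set of positive
integers, such that $D_m/m$ converges to $D\in H^2(X,\R)$. Then
$\vol(D)\geq\limsup_m n!\,h^0(X,D_m)/m^n$.
\end{lemma}
\begin{proof}
Let $D'$ be a rational class whose coefficients in the basis $H,E_1,\dotsc,E_s$
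are all strictly larger than those of $D$. Let $m'\geq m$ be the least integer
such that $m'D'$ is integral; then $m'/m\to1$. For $m\gg0$ the class $m'D'-D_m$
has positive coefficients, so it is effective and
$h^0(X,D_m)\leq h^0(X,m'D')$. The $\limsup$ is therefore at most $\vol(D')$. Now
let $D'$ tend to $D$.
\end{proof}

\section{The Verlinde formula and a lower bound for the volume}\label{secverlinde}
\noindent The algebra $R/(A)$ is obtained from $R$ by killing three linear forms.
We first recall the exact Hilbert function of the quotient by the two forms in
\eqref{pencil} (Prop.~\ref{verlinde}). We then pass to the limit and bound the
volume of a real class on $X$ (Prop.~\ref{volume}).

\subsection{The quotient by two linear forms}
\begin{definition}
For integers $\ell\geq1$ and $k_i\geq0$, put $\theta_j:=\pi j/(\ell+2)$ and
$$\V(\ell;k):=\frac{2}{\ell+2}\sum_{j=1}^{\ell+1}(-1)^{j+1}
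(\sin\theta_j)^{2-s}\prod_{i=1}^s\sin\bigl((k_i+1)\theta_j\bigr).$$
\end{definition}

The following result is known, see \cite{FSV,SX}. Since the precise level
matters for us, we recall how it is deduced from the Verlinde formula.

\begin{proposition}\label{verlinde}
Let $D(\ell;k)$ be integral, with $\ell\geq 1$ and $0\leq k_i\leq\ell$ for all
$i$. Set $B:=R/(\sum_ix_i,\sum_iz_ix_i)$. Then $\dim B_d=\V(\ell;k)$.
\end{proposition}
\begin{proof}
Let $\g[z]$ act on $R$ by evaluating at $z_i$ on the $i$-th factor. Thus
$\xi_+\otimes z$ acts as $\sum_iz_ix_i$. Let $\mathcal{H}$ be the integrable
irreducible module of level $\ell$ and highest weight $\ell$ over the affine Lie
algebra of $\g$, placed at $z=\infty$. By \cite[Prop.~2.3]{Beauville}, the space
of coinvariants $(\mathcal{H}\otimes R)_{\g[z]}$ is the space of conformal blocks
of level $\ell$ on $\pr^1$, with weights $k_1,\dotsc,k_s,\ell$ at
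$z_1,\dotsc,z_s,\infty$. By the Verlinde formula \cite[Cor.~9.8]{Beauville} its
dimension is
$$\frac{2}{\ell+2}\sum_{j=1}^{\ell+1}(\sin\theta_j)^{1-s}
\sin\bigl((\ell+1)\theta_j\bigr)\prod_{i=1}^s\sin\bigl((k_i+1)\theta_j\bigr).$$
This equals $\V(\ell;k)$, because
$\sin((\ell+1)\theta_j)=(-1)^{j+1}\sin\theta_j$.

It remains to identify the coinvariants with $B_d$. Let $u\in V_\ell$ be a highest
weight vector. As the level and the weight coincide, $\mathcal{H}$ is the quotient
of $U(\g[z])\otimes_{U(\g)}V_\ell$ by the submodule generated by the singular
vector $(\xi_+\otimes z)u$ \cite[Cor.~10.4]{Kac}. A singular vector generates the
same submodule over $\g[z]$ as over the affine algebra. Hence $\mathcal{H}$ is the
quotient of $U(\g[z])$ by the left ideal generated by $\xi_0-\ell$, $\xi_+$,
$\xi_+\otimes z$ and $\xi_-^{\ell+1}$, and
$$(\mathcal{H}\otimes R)_{\g[z]}\cong
R\big/\bigl((\xi_0+\ell)R+\xi_+R+(\xi_+\otimes z)R+\xi_-^{\ell+1}R\bigr).$$
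The subspace $(\xi_0+\ell)R$ is the sum of the graded pieces other than $R_d$.
The subspace $R_d\cap\xi_-^{\ell+1}R$ lies in the isotypic components of highest
weight at least $\ell+2$, where every vector of weight $-\ell$ belongs to
$\xi_+R$. So the quotient is $B_d$.
\end{proof}

\begin{corollary}\label{difference}
In the setting of Prop.~\ref{verlinde}, assume that $d\geq1$. Then
$$h^0\bigl(X,D(\ell;k)\bigr)\geq\V(\ell;k)-\V(\ell+2;k).$$
\end{corollary}
\begin{proof}
Complete the two vectors in \eqref{pencil} to a basis of $A$ by a vector $a$. By
Lemma \ref{sections}, $H^0(X,D(\ell;k))^{\vee}$ is the cokernel of
$a\colon B_{d-1}\to B_d$. Replacing $d$ by $d-1$ amounts to replacing $\ell$ by
$\ell+2$.
\end{proof}

\subsection{The function $v$}\label{secv}
Fix real numbers $\kappa_1,\dotsc,\kappa_s\in(0,1]$. For $u,t,y>0$ we set
$$\sigma(u):=\frac{\sin u}{u},\qquad
\Phi(t):=\prod_{i=1}^s\sigma(\kappa_it),\qquad
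v(y):=\frac{1}{y^3}\sum_{j\geq1}(-1)^{j+1}j^2\,
\Phi\Bigl(\frac{\pi j}{y}\Bigr).$$
As $t\to\infty$ we have $\Phi(t)=O(t^{-s})$ and $t\Phi'(t)=O(t^{1-s})$. Since
$s\geq 6$, the series can be differentiated term by term. With $t_j:=\pi j/y$,
this gives
\begin{equation}\label{derivative}
y^4v'(y)=\sum_{j\geq1}(-1)^{j+1}T_j,\qquad
T_j:=j^2\bigl(-t_j\Phi'(t_j)-3\Phi(t_j)\bigr).
\end{equation}

\begin{lemma}\label{limit}
Let $\ell$ and $k_i$ be integers depending on $m$, with
$\ell\equiv\sum_ik_i\bmod2$. Suppose that $k_i/m\to\kappa_i$ and
$\ell/m\to y>0$ as $m\to\infty$. Then
$$m^{3-s}\,\V(\ell;k)\longrightarrow4\pi^2\kappa_1\cdots\kappa_s\,v(y).$$
\end{lemma}
\begin{proof}
The substitution $j\mapsto\ell+2-j$ multiplies the $j$-th summand of $\V(\ell;k)$
by $(-1)^{\ell+\sum k_i}=1$. So $m^{3-s}\V(\ell;k)$ is the sum, over
$1\leq j\leq(\ell+2)/2$, of
$$\frac{4m^{3-s}}{\ell+2}(-1)^{j+1}(\sin\theta_j)^{2-s}
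\prod_i\sin\bigl((k_i+1)\theta_j\bigr),$$
where the term $j=(\ell+2)/2$, if present, is halved. For fixed $j$ this
expression tends to
$4\pi^2\kappa_1\cdots\kappa_s\,(-1)^{j+1}j^2y^{-3}\Phi(\pi j/y)$. In the range of
summation $\sin\theta_j\geq2j/(\ell+2)$, so its absolute value is at most
$Cj^{2-s}$, with $C$ independent of $j$ and $m$. We conclude by dominated
convergence.
\end{proof}

\begin{proposition}\label{volume}
For every $y$ with $1<y<\sum_i\kappa_i$ we have
$$\frac{\vol\bigl(D(y;\kappa)\bigr)}{n!}\ \geq\
-8\pi^2\kappa_1\cdots\kappa_s\,v'(y).$$
\end{proposition}
\begin{proof}
Fix $\varepsilon>0$ with $y+\varepsilon<\sum_i\kappa_i$. Put
$k_i:=\lfloor m\kappa_i\rfloor$, and choose integers $\ell_1,\ell_2$, congruent to
$\sum_ik_i$ modulo $2$, with $\ell_1/m\to y$ and $\ell_2/m\to y+\varepsilon$. For
$m\gg0$, Cor.~\ref{difference} applies to each of the $(\ell_2-\ell_1)/2$ values
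$\ell=\ell_1,\ell_1+2,\dotsc,\ell_2-2$. Adding these inequalities, we find one
value $\ell$ for which
$$h^0\bigl(X,D(\ell;k)\bigr)\geq
\frac{2}{\ell_2-\ell_1}\bigl(\V(\ell_1;k)-\V(\ell_2;k)\bigr).$$
Along a subsequence, $\ell/m$ converges to some
$y_\varepsilon\in[y,y+\varepsilon]$. Since $n=s-4$, Lemmas \ref{usc} and
\ref{limit} give
$$\frac{\vol\bigl(D(y_\varepsilon;\kappa)\bigr)}{n!}\geq
8\pi^2\kappa_1\cdots\kappa_s\,\frac{v(y)-v(y+\varepsilon)}{\varepsilon}.$$
Let $\varepsilon\to0$ and use the continuity of the volume.
\end{proof}

\section{The sign of $v'$ near the boundary of the positive cone}\label{secsign}
\noindent We keep the notation of \S\ref{secv}, and put $N:=\sum_i\kappa_i^2$. The
class $yh-\sum_i\kappa_ie_i$ has square zero for $y=\sqrt N$. The goal of this
section is to show that $v$ is already decreasing at a slightly smaller value of
$y$.

\begin{proposition}\label{sign}
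Assume that $N\geq10^4$. Set $\tau:=1.6453$ and $y_0:=\pi\sqrt{N/(6\tau)}$. Then
$$1<y_0<0.9999\sqrt N\qquad\text{and}\qquad y_0^4\,v'(y_0)<-7\cdot10^{-5}.$$
\end{proposition}

The proof uses some elementary estimates for $\sigma$.

\begin{lemma}\label{elementary}\
\begin{enumerate}[$(a)$]
\item For $0<u\leq1$:
$$\frac{u^2}{6}\leq-\log\sigma(u)\leq\frac{u^2}{6}+\frac{u^4}{160},\qquad
\frac{u^2}{3}\leq-\frac{u\sigma'(u)}{\sigma(u)}\leq\frac{u^2}{3}+\frac{u^4}{40}.$$
\item For all $u>0$: $\ |\sigma(u)|\leq(1+u^2/3)^{-1/2}$ and
$|u\sigma'(u)|\leq u^2/3$.
\item For all $t>0$:
$$|\Phi(t)|\leq\Bigl(1+\frac{t^2}{3}\Bigr)^{-N/2},\qquad
|t\Phi'(t)|\leq\frac{Nt^2}{3}\Bigl(1+\frac{t^2}{3}\Bigr)^{-(N-1)/2}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<u<\pi$, Euler's product for the sine gives
$$-\log\sigma(u)=\sum_{r\geq1}\frac{\zeta(2r)}{r}\Bigl(\frac u\pi\Bigr)^{2r},
\qquad
-\frac{u\sigma'(u)}{\sigma(u)}=2\sum_{r\geq1}\zeta(2r)\Bigl(\frac u\pi\Bigr)^{2r}.$$
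The terms with $r=1$ are $u^2/6$ and $u^2/3$. If $u\leq1$, then
$$\sum_{r\geq2}\zeta(2r)\Bigl(\frac u\pi\Bigr)^{2r}\leq
\frac{u^4}{90\,(1-\pi^{-2})}\leq\frac{u^4}{80},$$
which proves $(a)$.

For $u<\pi$ the first series gives
$\sigma(u)^2\leq\exp(-u^2/3)\leq(1+u^2/3)^{-1}$. For $u\geq\pi$ we have
$\sigma(u)^2\leq u^{-2}\leq(1+u^2/3)^{-1}$. Moreover
$u\sigma'(u)=-u^{-1}\int_0^uw\sin w\,dw$ and $|\sin w|\leq w$. This proves $(b)$.

Since $\kappa_i\leq1$, we have $1+\kappa_i^2w\geq(1+w)^{\kappa_i^2}$ for $w\geq0$.
Thus $(b)$ yields $|\sigma(\kappa_it)|\leq(1+t^2/3)^{-\kappa_i^2/2}$. Taking the
product, and using the Leibniz rule for $\Phi'$, we get $(c)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{sign}]
We have $y_0^2/N=\pi^2/9.8718$, which lies between $0.9997$ and
$0.9998<0.9999^2$. This gives the bounds on $y_0$. We estimate the terms of
\eqref{derivative} at $y=y_0$, where $Nt_j^2=6\tau j^2$.

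Consider first $j\leq3$. Then $t_j<1$, and
$$\sum_i(\kappa_it_j)^2=6\tau j^2,\qquad
\sum_i(\kappa_it_j)^4\leq Nt_j^4=\frac{36\tau^2j^4}{N}\leq\frac{j^4}{100}.$$
Put $q:=\exp(-\tau)$. Lemma \ref{elementary}$(a)$ gives
$$q^{j^2}\Bigl(1-\frac{j^4}{16000}\Bigr)\leq\Phi(t_j)\leq q^{j^2},\qquad
2\tau j^2\leq-\frac{t_j\Phi'(t_j)}{\Phi(t_j)}\leq2\tau j^2+\frac{j^4}{4000}.$$
Note that $2\tau>3$. We have $0.192954<q<0.192955$, hence $q^4>0.00138616$ and
$q^9<3.71\cdot10^{-7}$. Therefore
\begin{alignat*}{2}
T_1&\leq q\,(2\tau-3+0.00025)&&<0.056121,\\
T_2&\geq 4q^4\cdot0.999\cdot(8\tau-3)&&>0.056290,\\
T_3&\leq 9q^9\,(18\tau-3+0.02025)&&<0.000089,
\end{alignat*}
so that $T_1-T_2+T_3<-8\cdot10^{-5}$.

Now let $j\geq4$. By Lemma \ref{elementary}$(c)$,
$$|T_j|\leq j^2(3+2\tau j^2)\Bigl(1+\frac{2\tau j^2}{N}\Bigr)^{-(N-1)/2}.$$
Here $3+2\tau j^2\leq4j^2$ and $(N-1)/2\geq0.49N$. Moreover
$(1+w/N)^N\geq(1+w/1000)^{1000}$ for $w\geq 0$, and $2\tau/1000>1/304$. Hence
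$$|T_j|\leq4j^4\Bigl(1+\frac{j^2}{304}\Bigr)^{-490}.$$
The function $w\mapsto w^3(1+w/304)^{-490}$ is decreasing for $w\geq2$. Comparing
its values at $j^2$ and at $16$, we get
$$\sum_{j\geq4}|T_j|\leq4^7\Bigl(\frac{19}{20}\Bigr)^{490}
\sum_{j\geq4}\frac1{j^2}<10^{-7},$$
because $(20/19)^{490}>8\cdot10^{10}$ and $\sum_{j\geq4}j^{-2}<1/3$. Together with
\eqref{derivative}, the two estimates give the statement.
\end{proof}

\begin{remark}
The sign is not a numerical accident. When $N\to\infty$ with $\tau=\pi^2N/(6y^2)$
fixed, the series \eqref{derivative} tends to
$$G(\tau):=\sum_{j\geq1}(-1)^{j+1}j^2(2\tau j^2-3)\exp(-\tau j^2).$$
Poisson summation, applied to $\sum_{j\in\Z}(-1)^j\exp(-\tau j^2)$, gives
$$G(\tau)=-\frac{2\sqrt\pi}{\tau^{3/2}}\sum_{a=1,3,5,\dotsc}
w_a\Bigl(w_a-\frac32\Bigr)\exp(-w_a),\qquad w_a:=\frac{\pi^2a^2}{4\tau}.$$
The boundary of the positive cone corresponds to $\tau=\pi^2/6$. There the term
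$a=1$ vanishes, and all the others are negative. The term $a=3$ carries the factor
$\exp(-27/2)$, which is why our constants are so close to $1$.
\end{remark}

\section{Divisors on the blow-up $X$}\label{secX}
\noindent We can now prove the results stated in the Introduction. Suppose that
$\kappa_i\in(0,1]$ and $N=\sum_i\kappa_i^2\geq10^4$. Then
$1<y_0<\sqrt N<N\leq\sum_i\kappa_i$, so Prop.~\ref{volume} applies at $y_0$. Since
$8\pi^2\cdot7\cdot10^{-5}>1/200$, Prop.~\ref{sign} gives
\begin{equation}\label{final}
\frac{\vol\bigl(D(y_0;\kappa)\bigr)}{n!}\ >\
\frac{\kappa_1\cdots\kappa_s}{200N^2}.
\end{equation}
We write $\mathbf{1}:=(1,\dotsc,1)\in\R^s$.

\subsection{The cone of effective divisors}\label{seceff}
\begin{proof}[Proof of Th.~\ref{main}]
After rescaling $L$ we can assume that $\max_ik_i=1$. Take $\kappa:=k$, so that
$N=\|k\|^2\geq10^4$. The class $D(y_0;k)$ is big by \eqref{final}, and the class
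$D(\sum_ik_i;k)=\sum_ik_iE_i$ is effective. As $y_0<\ell<\sum_ik_i$, the class
$D(\ell;k)=\frac12\rho(L)$ is a combination of these two with positive
coefficients. Hence it is big.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{prime}]
Let $\mathcal{P}\subset H^2(X,\R)$ be the convex cone of classes $D(\ell;k)$ with
$\ell\geq\|k\|$. It contains $\rho(\Nef(S))$ and the classes $E_i$. Choose a
rational number $y$ with $0.9999\sqrt s\leq y<\sqrt s$. By Th.~\ref{main}, a
positive multiple of $D(y;\mathbf{1})$ is the class of an effective divisor. This
class is not in $\mathcal{P}$, so some prime component of the divisor is not in
$\mathcal{P}$ either. That component is not one of the $E_i$. It is therefore the
strict transform of an irreducible hypersurface, and its class is
$dH-\sum_im_iE_i$, where $d$ is the degree and the $m_i$ are the multiplicities.
By \eqref{D}, such a class lies in $\mathcal{P}$ if and only if \eqref{nagata}
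holds.
\end{proof}

\subsection{The Waldschmidt constant}\label{secwald}
\begin{proof}[Proof of Cor.~\ref{wald}]
By Th.~\ref{main} and the openness of the big cone, $D(y;\mathbf{1})$ is big for
some rational $y<0.9999\sqrt s$. For a suitable $m>0$ we thus obtain a hypersurface
of degree $m(s-y)/2$, with multiplicity at least $m(s-y-2)/2$ at every $p_i$. So
$\widehat{\alpha}\leq(s-y)/(s-y-2)$, and the right-hand side is a strictly
increasing function of $y<s-2$.
\end{proof}

\subsection{The cone of movable divisors}\label{secmov}
The lower bound \eqref{final} differs from the upper bound of Lemma
\ref{bounds}$(b)$ only by a factor which is polynomial in $n$. This leaves little
room for a fixed part.

\begin{proof}[Proof of Th.~\ref{movable}]
Apply \eqref{final} with $\kappa=\mathbf{1}$ and $N=s$. By continuity, there is a
rational number $y<0.9999\sqrt s$ with
$\vol(D(y;\mathbf{1}))>n!/(200s^2)$. Hence there are arbitrarily large $m$ such
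that $D_m:=mD(y;\mathbf{1})$ is integral and
$$h^0(X,D_m)\geq\frac{m^n}{200s^2}.$$
Write $D_m=M_0+F$, where $F$ is the fixed part of $|D_m|$, and let
$M_0=D(\ell;k)$. Applying Lemma \ref{bounds}$(a)$ to $M_0$ and to $F$, we find
$0\leq\ell\leq my$.

For $n\geq10^6$ we have $\frac1n\log(200s^2)<4\cdot10^{-5}$, so that
$(200s^2)^{-1/n}>0.99996$. Since $h^0(X,M_0)=h^0(X,D_m)$, Lemma \ref{bounds}$(b)$
gives, for $m$ large,
$$\frac1s\sum_ik_i\geq0.99996\,m-1>0.9999\,m.$$
By the Cauchy--Schwarz inequality,
$$\|k\|\geq\frac{1}{\sqrt s}\sum_ik_i>0.9999\,m\sqrt s>my\geq\ell\geq0.$$
Thus $(\rho^{-1}(M_0))^2=\frac14(\ell^2-\|k\|^2)<0$. For every integer $r>0$ the
divisor $M:=rM_0+H$ is big, and $|M|$ is non-empty and has no fixed component. For
$r\gg0$ we also have $(\rho^{-1}(M))^2<0$.
\end{proof}

\subsection{Open questions}\label{open}
For very general points, which is the least $n$ such that
$\Eff(X)\not\subset\rho(\Nef(S))$? By Th.~\ref{known} and Cor.~\ref{prime} it lies
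between $5$ and $10^4$. Let moreover $y_n$ be the least real number such that
$D(y_n;\mathbf{1})$ is pseudoeffective. Does $y_n/\sqrt{n}$ converge, and to which
limit?

\end{document}
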